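\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kaa}{\kappa_{\alpha\alpha'}}
\newcommand{\zaa}{\zeta_{\alpha\alpha'}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{definition}[Theo]{Definition}
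\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{Entropy, Duality and the Hydrodynamic Limit of Cross Diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We derive the Shigesada--Kawasaki--Teramoto system, for any number of species in detailed balance and in
any dimension, as the hydrodynamic limit of a lattice gas in which the number of particles per site stays of
order one. The limit is described by weak solutions for all times and for data of any size, and it is the
classical solution as long as there is one. The result covers multi-species zero-range dynamics whose rates
grow arbitrarily fast: entropy gives local equilibrium, and a microscopic duality estimate gives the uniform
integrability of the rates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider $n\ge1$ species sharing a habitat, which we take to be the torus $\T^d=\R^d/\Z^d$, $d\ge1$.
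In the model of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT}, their densities $u_i=u_i(t,\xi)\ge0$ solve
\begin{equation}\label{eq:SKT}
\partial_tu_i-\Delta\Big[u_i\Big(D_i+\sum_ja_{ij}u_j\Big)\Big]=u_i\Big(r_i-\sum_js_{ij}u_j\Big),
\qquad i=1,\dots,n.
\end{equation}
Here $D_i>0$ is the diffusion rate of an isolated individual, the $a_{ij}\ge0$ measure how much crowding makes
individuals move, and $r_i,s_{ij}\ge0$ are the growth and competition rates. We ask whether \eqref{eq:SKT} is
the large scale limit of a population whose members interact only when they stand on the same site of a
lattice, each site holding only a few of them.

The individuals live on $\T_N^d=(\Z/N\Z)^d$, $N\ge3$. Suppose for the moment that $a_{ij}=a_{ji}$. An individual
of species $i$ jumps to each neighbouring site at rate $N^2D_i$. Two individuals of species $i$ and $j$ which
share a site also jump together to each neighbouring site, at rate $N^2a_{ij}$. This is the motion proposed by
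Daus, Desvillettes and Dietert \cite{DDD}. Finally, an individual of species $i$ gives birth at rate $r_i$,
and each other individual of species $j$ on its site kills it at rate $s_{ij}$.

The proof applies to a larger class of dynamics. Let $\N=\{0,1,\dots\}$, let $e_1,\dots,e_n$ be the canonical
basis of $\R^n$, and write $|k|=\sum_i|k_i|$ and $\phi^k=\prod_i\phi_i^{k_i}$. A configuration is a family
$\eta=(\eta_x)_{x\in\T_N^d}$ with $\eta_x\in\N^n$. We fix a weight $w:\N^n\to(0,\infty)$ with $w(0)=1$, and set,
for $\gamma,k\in\N^n$,
\[
g_\gamma(k):=\frac{w(k)}{w(k-\gamma)}\quad\text{if }k-\gamma\in\N^n,\qquad g_\gamma(k):=0\quad\text{otherwise}.
\]
We also fix a finite set $\Gamma\subset\N^n\setminus\{0\}$ of groups which jump, a finite (possibly empty) set
$\cA\subset\N^n\times\N^n$ of reactions $\alpha\to\alpha'$, and constants $\kappa_\gamma>0$, $\kaa>0$.
The process $\eta(t)$ has generator
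\begin{equation}\label{eq:gen}
\begin{split}
L_Nf(\eta)={}&N^2\sum_{\gamma\in\Gamma}\kappa_\gamma\sum_x\sum_{y\sim x}g_\gamma(\eta_x)
\big[f(\eta-\gamma\delta_x+\gamma\delta_y)-f(\eta)\big]\\
&+\sum_{(\alpha,\alpha')\in\cA}\kaa\sum_xg_\alpha(\eta_x)\big[f(\eta+(\alpha'-\alpha)\delta_x)-f(\eta)\big],
\end{split}
\end{equation}
where $y\sim x$ means that $y$ is a nearest neighbour of $x$. We put
$G(k):=\sum_{\gamma\in\Gamma}\kappa_\gamma|\gamma|\,g_\gamma(k)$ and make three assumptions.

\begin{itemize}
\item[\textbf{H1}] The set $\Gamma$ contains $e_1,\dots,e_n$.
\item[\textbf{H2}] $w(k)^{1/|k|}\to\infty$ as $|k|\to\infty$.
\item[\textbf{H3}] There is a constant $C$ such that, for all $(\alpha,\alpha')\in\cA$ and $k\in\N^n$, one has
$g_\alpha(k)+g_{\alpha'}(k)\le C(1+G(k))$, and also $g_\alpha(k)\le C(1+|k|)$ if $|\alpha'|>|\alpha|$.
\end{itemize}
No upper bound and no monotonicity is imposed on the jump rates. By \textbf{H3} the total population is dominated
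by a birth process with affine rate, so the process does not explode.

For $\phi\in\R_+^n$, \textbf{H2} allows us to define a probability on $\N^n$ by
\[
q_\phi(k):=\frac{\phi^k}{Z(\phi)\,w(k)},\qquad Z(\phi):=\sum_k\frac{\phi^k}{w(k)}.
\]
For each $u\in\R_+^n$ there is exactly one $\phi=\Phi(u)$ such that $q_\phi$ has mean $u$ (Lemma \ref{lem:Phi}).
The average of $g_\gamma$ under $q_{\Phi(u)}$ is $F_\gamma(u):=\Phi(u)^\gamma$, so the expected limit is the system
\begin{equation}\label{eq:PDE}
\partial_tu-\Delta\Big[\sum_{\Gamma}\kappa_\gamma F_\gamma(u)\,\gamma\Big]
=\sum_{\cA}\kaa F_\alpha(u)\,(\alpha'-\alpha),\qquad u(0,\cdot)=u^{in}.
\end{equation}
With $\one=(1,\dots,1)$ and $e^\lambda=(e^{\lambda_i})_i$, its entropy density and its dissipation are
\[
S(u):=\sup_{\lambda\in\R^n}\big[\lambda\cdot u-P(\lambda)\big],\quad P(\lambda):=\log\frac{Z(e^\lambda)}{Z(\one)},
\qquad
\cD(u):=4\sum_\Gamma\kappa_\gamma\int_{\T^d}\big|\nabla\sqrt{F_\gamma(u)}\big|^2 .
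\]
We denote by $\nu_N$ the product over $\T_N^d$ of copies of $q_\one$, and by $H(\cdot|\cdot)$ the relative entropy.
The empirical measure $\pi^N_t:=N^{-d}\sum_x\eta_x(t)\,\delta_{x/N}$ belongs to the space $\cM$ of $n$-tuples of
finite nonnegative measures on $\T^d$, endowed with weak convergence. We write
$\pi(\theta)=\sum_i\int\theta_i\,\dd\pi_i$ and $Q_t=[0,t]\times\T^d$.

\begin{definition}\label{def:weak}
A path $\pi\in C([0,T];\cM)$ is a weak solution of \eqref{eq:PDE} if $\pi_t=u(t,\xi)\,\dd\xi$ for almost every $t$,
if $\sqrt{F_\gamma(u)}\in L^2(0,T;H^1(\T^d))$ for all $\gamma\in\Gamma$, and if for all $t\le T$ and
$\theta\in C^{1,2}(Q_T;\R^n)$,
\begin{equation}\label{eq:weak}
\pi_t(\theta(t))=\int_{\T^d}u^{in}\cdot\theta(0)+\int_{Q_t}\Big[u\cdot\partial_t\theta
+\sum_\Gamma\kappa_\gamma F_\gamma(u)\,\gamma\cdot\Delta\theta
+\sum_\cA\kaa F_\alpha(u)\,(\alpha'-\alpha)\cdot\theta\Big].
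\end{equation}
\end{definition}

We can now state the main result.

\begin{Theo}\label{theo:main}
Assume \textnormal{\textbf{H1}--\textbf{H3}}, and let $T>0$ and $u^{in}\in L^1(\T^d;\R^n_+)$. Suppose that the laws
$\mu_N$ of $\eta(0)$ satisfy
\begin{equation}\label{eq:init}
\pi_0^N\to u^{in}\dd\xi\ \text{ in probability},\qquad
\cH_0:=\limsup_{N\to\infty}N^{-d}H(\mu_N|\nu_N)<\infty .
\end{equation}
\begin{itemize}
\item[(i)] The laws of $\pi^N$ are relatively compact on the Skorokhod space $D([0,T];\cM)$, and every limit point
is concentrated on weak solutions of \eqref{eq:PDE}. Under a limit point, for each $t\le T$, one has
$\pi_t=u(t,\xi)\,\dd\xi$ almost surely, and
\begin{equation}\label{eq:entmain}
\E\Big[\int_{\T^d}S(u(t))+\int_0^t\cD(u)\Big]\le
\cH_0+\E\int_{Q_t}\sum_\cA\kaa\big[F_{\alpha'}(u)-F_\alpha(u)\big]<\infty .
\end{equation}
\item[(ii)] Suppose moreover that $\cH_0\le\int S(u^{in})$, and that \eqref{eq:PDE} has a solution
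$v\in C^{1,2}(Q_T;(0,\infty)^n)$. Then the whole sequence converges: for every $\theta\in C(\T^d;\R^n)$,
\[
\sup_{t\le T}\Big|\pi_t^N(\theta)-\int_{\T^d}v(t)\cdot\theta\Big|\longrightarrow0\quad\text{in probability}.
\]
\end{itemize}
\end{Theo}

Averaging \textbf{H3} against $q_{\Phi(u)}$ gives
\begin{equation}\label{eq:dom}
F_\alpha+F_{\alpha'}\le C\Big(1+\sum_\Gamma F_\gamma\Big),\qquad(\alpha,\alpha')\in\cA,
\end{equation}
so every term of \eqref{eq:weak} is integrable. Every $u^{in}$ with $S(u^{in})\in L^1$ is admissible. Indeed, take the
$\eta_x(0)$ independent with law $q_{\Phi(u_x)}$, where $u_x$ is the average of $u^{in}$ over $(x+[0,1)^d)/N$. Then
$H(\mu_N|\nu_N)=\sum_xS(u_x)\le N^d\int S(u^{in})$ by Lemma \ref{lem:Phi} and convexity, and the first part of
\eqref{eq:init} is the weak law of large numbers, uniform integrability being given by \eqref{eq:Ups} below.
For smooth positive data, the solution $v$ in (ii) exists at least for a short time, because the system is normally
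parabolic (see Subsection \ref{sub:structure} and \cite{Amann}). Statement (ii) then holds on its whole lifespan,
whatever its size.
\bigskip

Let us return to \eqref{eq:SKT}. Take $w(k)=\prod_ik_i!$, which satisfies \textbf{H2}. Then $q_\phi$ is a product of
Poisson laws, $F_\gamma(u)=u^\gamma$ and $S(u)=\sum_i(u_i\log u_i-u_i+1)$. The dynamics described at the beginning is
\eqref{eq:gen} with
\[
\kappa_{e_i}=D_i,\qquad\kappa_{e_i+e_j}=a_{ij}\ \ (i<j),\qquad\kappa_{2e_i}=a_{ii}/2,
\]
and with the reactions $e_i\to2e_i$ (constant $r_i$) and $e_i+e_j\to e_j$ (constant $s_{ij}$). Groups and reactions
whose constant vanishes are left out. With this choice \eqref{eq:PDE} is exactly \eqref{eq:SKT}. If all the $a_{ii}$ are
positive, then $|k|^2\le C(1+G(k))$ and \textbf{H3} holds. Symmetry can be relaxed to the detailed balance condition
\begin{equation}\label{eq:DB}
\varpi_ia_{ij}=\varpi_ja_{ji}\quad\text{for some }\varpi_1,\dots,\varpi_n>0,
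\end{equation}
since the functions $\varpi_iu_i$ solve \eqref{eq:SKT} with the symmetric coefficients $a_{ij}/\varpi_j$ and with
$s_{ij}/\varpi_j$. For two species, \eqref{eq:DB} holds as soon as $a_{12},a_{21}>0$. We thus obtain:

\begin{Coro}\label{coro}
Let $n,d\ge1$ and assume \eqref{eq:DB}. Assume also either that $r_i=s_{ij}=0$ for all $i,j$, or that $a_{ii}>0$ for all
$i$. Let $u^{in}\ge0$ belong to $L\log L$. Run the lattice gas with coefficients $D_i$, $a_{ij}/\varpi_j$, $r_i$,
$s_{ij}/\varpi_j$ from independent Poisson occupation numbers whose means are the cell averages of $\varpi_iu_i^{in}$, and
give the mass $1/\varpi_i$ to the individuals of species $i$. On every time interval, the laws of the empirical measures
are relatively compact, and their limit points are concentrated on weak solutions of \eqref{eq:SKT}. On every compact
interval $[0,T]$ on which \eqref{eq:SKT} has a positive classical solution, the empirical measures converge to it in
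probability.
\end{Coro}

A second example is $\Gamma=\{e_1,\dots,e_n\}$, $\cA=\emptyset$. This is the symmetric multi-species zero-range process
with product equilibria \cite{GS}. Here \textbf{H2} holds whenever $\sum_ig_{e_i}(k)\to\infty$, as one sees by
computing $w(k)$ along a path which always removes a particle of largest rate. This example also explains why pairs
have to jump. If only single particles jump, the $i$-th flux is $\kappa_{e_i}\exp(\partial_iS)$. It can equal $u_ip_i(u)$,
with $p_i=D_i+\sum_ja_{ij}u_j$, only if $a_{ij}p_j=a_{ji}p_i$, which is a very special situation.

Some questions are left aside. We give no rate of convergence. We do not prove uniqueness of weak solutions, so that
beyond the lifespan of the classical solution our statement concerns limit points, as in the derivation of the
Navier--Stokes equations in \cite{QY}. The Lotka--Volterra terms are treated only in the presence of self diffusion.
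\bigskip

We turn to earlier work. Global weak solutions of \eqref{eq:SKT} were built in \cite{CJ06} for two species, and in
\cite{CDJ} under \eqref{eq:DB}. The search for a microscopic derivation has followed three routes. Fontbona and
M\'el\'eard \cite{FM} obtained a nonlocal version of the system, and the local system was then reached from moderately
interacting diffusions in \cite{CDHJ} (see \cite{LYZ,Huber} for recent quantitative results on such particle
systems). Bansaye, Moussa and Mu\~noz-Hern\'andez \cite{BMM} used a discrete duality estimate to prove, with a rate,
that repulsive random walks with many individuals per site converge to solutions obeying a smallness condition. Births
and deaths were added in \cite{BBM}. The work closest to ours is \cite{DDD}. It introduces the reversible pair jumps,
takes a formal mean-field limit on a fixed one-dimensional lattice, and proves that the resulting discrete equations
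converge to the conservative SKT system. Along all three routes the number of individuals within the range of
interaction tends to infinity. To our knowledge, Corollary \ref{coro} is the first derivation of \eqref{eq:SKT} in
the hydrodynamic regime proper, where it does not, and where the occupation numbers keep fluctuations of order one.

In that regime the standard tools are the entropy method \cite{GPV} and the relative entropy method \cite{Yau}. For
zero-range processes they are developed in \cite{KL} for one species and Lipschitz rates. Two species with bounded rates
are treated in \cite{DSZ}, as long as the limit is smooth. Superlinear rates have been handled for particular models with
one conserved quantity, see \cite{FIS,GH}. The difficulty which they raise is already visible for \eqref{eq:SKT}. The rate
$k_ik_j$ has no exponential moment under a Poisson law, so the entropy inequality cannot prevent the current from
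concentrating on a few crowded sites, and no monotone coupling is at hand.

Desvillettes, Lepoutre and Moussa \cite{DLM} met the analogous difficulty for cross diffusion equations. They drew
compactness from an entropy, and the missing integrability from the duality lemma of Pierre and Schmitt \cite{PS}, which only
uses the fact that the diffusion rate stands inside the Laplacian. We carry this division of labour over to the particle
system. Duality enters through the potential $(1-\Delta)^{-1}\rho$ of the total density $\rho$. Computations with Green
functions and $H^{-1}$ norms are familiar for one-component particle models (see \cite{Var,CY} and \cite[Chapter 5]{KL}),
and potentials are a classical tool for nonlinear diffusions with measure data \cite{Pierre}. The version proved here
(Proposition \ref{prop:dual}) truncates the potential by a concave function. It holds in every dimension and for jump
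rates of any growth, and it requires nothing from the initial law except a bound on the mass. The other ingredients adapt
known ideas. The form of $g_\gamma$ is that of mass transport models with factorized equilibria \cite{EMZ}, identity
\eqref{eq:Mecke} is a form of Mecke's formula \cite{Mecke}, Section \ref{sec:LE} replaces the block estimates of
\cite{GPV}, and the proof of (ii) is a weak-strong argument in the spirit of \cite{Yau,Fischer,CJ19}.
\bigskip

Section \ref{sec:prelim} presents the entropy structure and some standard facts. In Section \ref{sec:finite} we reduce to
a process with finitely many states and estimate its entropy. Section \ref{sec:LE} establishes local equilibrium, and
Section \ref{sec:dual} the duality estimate. They are combined in Section \ref{sec:proof} to prove Theorem \ref{theo:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy structure}\label{sub:structure}

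We show below that $\nabla S=\log\Phi$ on $(0,\infty)^n$, so that $F_\gamma=\exp(\gamma\cdot\nabla S)$. The diffusion matrix
of \eqref{eq:PDE} is therefore
\[
\Big(\sum_\Gamma\kappa_\gamma F_\gamma(u)\,\gamma\otimes\gamma\Big)\,D^2S(u).
\]
By \textbf{H1} it is a product of two positive definite symmetric matrices, and its eigenvalues are positive. Without
reactions, smooth positive solutions satisfy $\frac{\dd}{\dd t}\int S(u)=-\cD(u)$.

The microscopic counterpart of this structure is the relation $\nu_N(\eta)\,g_\gamma(\eta_x)=\nu_N(\eta-\gamma\delta_x)$. For a
function $X$ of the configuration, put $X^{x,\gamma}(\eta):=X(\eta+\gamma\delta_x)$, and let $\E_\nu$ be the expectation
under $\nu_N$. If $X$ is nonnegative or has finite support, then
\begin{equation}\label{eq:Mecke}
\E_\nu\big[g_\gamma(\eta_x)\,X\big]=\E_\nu\big[X^{x,\gamma}\big].
\end{equation}

\subsection{Properties of the functions $\Phi$ and $S$}

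For a function $F$ which is differentiable at $v$, we write $F(u|v):=F(u)-F(v)-\nabla F(v)\cdot(u-v)$.

\begin{lem}\label{lem:Phi}
Assume \textnormal{\textbf{H2}}.
\begin{itemize}
\item[(i)] The map $U(\phi):=\sum_kk\,q_\phi(k)$ is a homeomorphism of $\R^n_+$ and a smooth diffeomorphism of
$(0,\infty)^n$. We call $\Phi$ its inverse.
\item[(ii)] The function $S$ is convex, and $S(u)=H(q_{\Phi(u)}|q_\one)$ on $\R_+^n$. On $(0,\infty)^n$ it is smooth, with
$\nabla S=\log\Phi$ and $D^2S>0$, and $D^2S\,\gamma=\nabla F_\gamma/F_\gamma$ for all $\gamma\in\N^n$.
\item[(iii)] If $v$ stays in a compact subset of $(0,\infty)^n$, there is $c>0$ such that
$S(u|v)\ge c\min(|u-v|,|u-v|^2)$ for all $u\in\R^n_+$.
\item[(iv)] The function $\Upsilon:=\frac12\max(\log w,0)$ satisfies $\Upsilon(k)/|k|\to\infty$ and
$\sum_ke^{\Upsilon(k)}q_\one(k)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\nabla P(\lambda)=U(e^\lambda)$, and $D^2P(\lambda)$ is the covariance matrix of $q_{e^\lambda}$, which is
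positive definite. Let $u\in(0,\infty)^n$ and let $K>\max_iu_i$ be an integer. The bound
$P(\lambda)\ge\lambda\cdot k+\log q_\one(k)$, used with $k_i=K\one_{\lambda_i>0}$, shows that $P(\lambda)-\lambda\cdot u$ is
coercive. Hence $\nabla P$ is a diffeomorphism from $\R^n$ onto $(0,\infty)^n$. Since $U_i(\phi)=0$ exactly when
$\phi_i=0$, the same argument on each face shows that $U$ is a continuous bijection of $\R_+^n$. Finally
$\phi_iq_\phi(k)=g_{e_i}(k+e_i)\,q_\phi(k+e_i)\le g_{e_i}(k+e_i)$. So $q_\phi(k)\to0$ for each $k$ as $|\phi|\to\infty$, and
$U$ is proper. It is therefore a homeomorphism.

(ii) On $(0,\infty)^n$ the statements follow from Legendre duality and from $\log F_\gamma=\gamma\cdot\nabla S$. On the
boundary, $S(u)\le H(q_{\Phi(u)}|q_\one)$ by Lemma \ref{lem:std}(i) below. For the reverse inequality, take
$\lambda_i=\log\Phi_i(u)$ if $u_i>0$, and let the other $\lambda_i$ tend to $-\infty$.

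(iii) For $u$ close to $v$ this follows from $D^2S>0$. It extends to all $u$ by convexity along the segment $[v,u]$.

(iv) This is immediate from \textbf{H2}.
\end{proof}

\subsection{Some standard results}

\begin{lem}\label{lem:std}
\begin{itemize}
\item[(i)] For probabilities $\mu,\nu$ and a $\mu$-integrable or nonnegative function $X$,
$\int X\,\dd\mu\le H(\mu|\nu)+\log\int e^X\dd\nu$.
\item[(ii)] For $\pi\in\cM$, the supremum of $\pi(\lambda)-\int P(\lambda)$ over $\lambda\in C(\T^d;\R^n)$ equals $\int S(u)$ if
$\pi=u\,\dd\xi$, and $+\infty$ if $\pi$ is not absolutely continuous.
\item[(iii)] For a nonnegative $F\in L^1(\T^d)$, the supremum of $\int F\,(-2\operatorname{div}b-|b|^2)$ over smooth vector
fields $b$ equals $4\int|\nabla\sqrt F|^2$ if $\sqrt F\in H^1$, and $+\infty$ otherwise.
\item[(iv)] There are $C,a>0$ such that $\int z^2\le C\delta^{a}\int|\nabla z|^2$ whenever $z\in H^1(\T^d)$ vanishes outside
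a set of measure at most $\delta\le1/2$.
\end{itemize}
\end{lem}

Point (i) is the entropy inequality \cite[Appendix 1]{KL}. Point (ii) is the duality formula for convex integral functionals
\cite{Rock}; the singular part costs $+\infty$ because $P$ is finite everywhere. Point (iii) is the variational formula for
the Fisher information. Point (iv) follows from the Sobolev--Poincar\'e and H\"older inequalities.

\section{A process with finitely many states}\label{sec:finite}

\subsection{Notations}

For a function $X$ on $\T_N^d$ we write
\[
\la X\ra:=N^{-d}\sum_xX_x,\qquad \Delta_NX_x:=N^2\sum_{y\sim x}(X_y-X_x).
\]
Functions on $\T^d$ are evaluated at the points $x/N$. We set $\rho_x:=|\eta_x|$ and $G_x:=G(\eta_x)$. The letter $\tau$ runs
over the $d$ vectors of the canonical basis of $\Z^d$. Constants denoted by $C$ never depend on $N$, and $N$ is always
assumed large enough.

For a probability density $f$ with respect to $\nu_N$, with finite support, $\E_f$ is the expectation under $f\nu_N$. With
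$h=\sqrt f$ and $\|\cdot\|$ the norm of $L^2(\nu_N)$, we put
\[
\cD_N(f):=4N^{2-d}\sum_\Gamma\kappa_\gamma\sum_{x,\tau}\big\|h^{x+\tau,\gamma}-h^{x,\gamma}\big\|^2 .
\]

\subsection{Truncation of the total mass}

Let $M_0:=1+\int|u^{in}|$ and $M>M_0$. The \emph{truncated process} starts from $\mu_N$ conditioned on
$\{\la\rho\ra\le M_0\}$. It evolves by \eqref{eq:gen}, except that the reactions which would lead to $\la\rho\ra>M$ are
suppressed. Its state space is finite.

\begin{lem}\label{lem:trunc}
One can choose $M$ so that, for the truncated process, the event $\cB_N:=\{\sup_{t\le T}\la\rho(t)\ra>M-1\}$ has a
probability tending to $0$. The total variation distance between the laws of the original and truncated processes on $[0,T]$
then tends to $0$. The truncated process satisfies \eqref{eq:init}, with a value of $\cH_0$ which is not larger.
\end{lem}

\begin{proof}
Only the reactions with $|\alpha'|>|\alpha|$ increase $\la\rho\ra$, each time by $O(N^{-d})$. By \textbf{H3} their total rate is
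at most $CN^d(1+\la\rho\ra)$. Compensating the sum of these increments, we get
\[
\la\rho(t)\ra\le M_0+C_1\int_0^t(1+\la\rho\ra)+\mathcal N_t,
\]
where $C_1$ does not depend on $M$, and $\mathcal N$ is a martingale with $\E\mathcal N_T^2\le C(M)N^{-d}$. By the inequalities of
Doob and Gr\"onwall, $1+\la\rho(t)\ra\le(M_0+2)e^{C_1T}$ on $[0,T]$ with probability tending to $1$. We take
$M:=(M_0+2)e^{C_1T}$.

No reaction is suppressed outside $\cB_N$, and $p_N:=\mu_N(\la\rho\ra\le M_0)\to1$. This gives the claim on total variation.
If $\mu_N'$ is the conditioned law, splitting the entropy over the conditioning event and its complement gives
$p_NH(\mu_N'|\nu_N)\le H(\mu_N|\nu_N)+\log2$.
\end{proof}

It is thus enough to prove Theorem \ref{theo:main} for the truncated process, and from now on $\eta(t)$ denotes this
process. We call $f_t$ the density of its law with respect to $\nu_N$, and we put $H_N(t):=H(f_t\nu_N|\nu_N)$.

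\subsection{\emph{A priori} estimate}

\begin{Propo}\label{prop:ent}
Let $(\zaa)_{\cA}$ be continuous real functions on $Q_T$. For all $t\le T$,
\begin{equation}\label{eq:entmicro}
\begin{split}
\frac{H_N(t)}{N^d}+\int_0^t\cD_N(f_s)\,\dd s\le{}&\frac{H_N(0)}{N^d}
+\sum_\cA\kaa\,\E\int_0^t\big\la(\zaa-1)\,g_\alpha(\eta)+e^{-\zaa}g_{\alpha'}(\eta)\big\ra\\
&+C_\zeta\,\E\Big[\one_{\cB_N}\int_0^T\la1+G\ra\Big].
\end{split}
\end{equation}
\end{Propo}

\begin{proof}
For $t>0$ the support of $f=f_t$ does not depend on $t$, and it is stable under the allowed transitions. So $H_N$ is
differentiable for $t>0$, and $H_N'(t)$ is the expectation under $f\nu_N$ of the generator applied to $\log f$.

Jumps can be reversed, so $f^{x,\gamma}$ and $f^{y,\gamma}$ vanish together when $y\sim x$ and $\gamma\in\Gamma$. By
\eqref{eq:Mecke}, the jumps contribute to $H_N'(t)$ the quantity
\[
-N^2\sum_\Gamma\kappa_\gamma\sum_{x,\tau}\E_\nu\Big[(f^{x+\tau,\gamma}-f^{x,\gamma})
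\big(\log f^{x+\tau,\gamma}-\log f^{x,\gamma}\big)\Big]\le-N^d\,\cD_N(f),
\]
where we used $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$.

The reaction $\alpha\to\alpha'$ at $x$ contributes $\kaa\E_\nu[\chi\,f^{x,\alpha}\log(f^{x,\alpha'}/f^{x,\alpha})]$, where $\chi$ is
$0$ if the reaction is suppressed and $1$ otherwise. For every real $\zeta$ we have
$a\log(b/a)\le(\zeta-1)a+e^{-\zeta}b$. Hence
\[
\chi\,f^{x,\alpha}\log\frac{f^{x,\alpha'}}{f^{x,\alpha}}\le(\zeta-1)f^{x,\alpha}+e^{-\zeta}f^{x,\alpha'}
+|\zeta-1|\,(1-\chi)f^{x,\alpha}.
\]
We take $\zeta=\zaa(t,x/N)$ and apply \eqref{eq:Mecke} again. A reaction is suppressed only when $\la\rho\ra>M-1$, and
$g_\alpha\le C(1+G)$. Summing and integrating in time, we get \eqref{eq:entmicro}.
\end{proof}

\section{Local equilibrium}\label{sec:LE}

Let $1\le\ell\le N$ and $B_x:=x+\{0,\dots,\ell-1\}^d$. The empirical law of the occupation numbers in $B_x$ is the probability
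$m_x(k):=\ell^{-d}\sum_{y\in B_x}\one_{\eta_y=k}$ on $\N^n$. Its mean is $\bar\eta_x:=\ell^{-d}\sum_{y\in B_x}\eta_y$. For a
probability $m$ on $\N^n$ we write $m[g]=\sum_kg(k)m(k)$. The next Proposition states that $m_x$ is close to
$q_{\Phi(\bar\eta_x)}$, even when $\ell$ is a small multiple of $N$.

\begin{Propo}\label{prop:LE}
Let $g:\N^n\to\R$ have finite support, and let $\tilde g(u):=q_{\Phi(u)}[g]$. For every $\delta>0$ there is $C_\delta$ such
that, for all $N$, all $\ell$ and every density $f$ with finite support,
\[
\E_f\big\la|m_\cdot[g]-\tilde g(\bar\eta)|\big\ra\le\delta\Big(1+\frac{H(f\nu_N|\nu_N)}{N^d}\Big)
+C_\delta\Big(\frac\ell N\,\cD_N(f)^{1/2}+\ell^{-d}\Big).
\]
\end{Propo}

\begin{proof}
For $1\le i\le n$ and $k,l\in\N^n$, define
\[
Y^{i,k,l}(m):=g_{e_i}(k+e_i)\,m(k+e_i)\,m(l)-g_{e_i}(l+e_i)\,m(l+e_i)\,m(k).
\]

\textit{Step 1: a probability $m$ at which all the $Y^{i,k,l}$ vanish is one of the $q_\phi$.}
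With $\hat m:=w\,m$, the assumption reads $\hat m(k+e_i)\hat m(l)=\hat m(l+e_i)\hat m(k)$. The choice $k=l+e_i$ shows that
$\hat m(l+e_i)>0$ implies $\hat m(l)>0$. Hence $\hat m(0)>0$. The choice $l=0$ then gives $\hat m(k+e_i)=\phi_i\hat m(k)$ with
$\phi_i:=\hat m(e_i)/\hat m(0)$. So $m=q_\phi$, and $\phi$ is the image under $\Phi$ of the mean of $m$.
\smallskip

\textit{Step 2: the $Y^{i,k,l}(m_x)$ are small.} Fix $i,k,l$, on which the constants of this step may depend. Put
$Y_x:=Y^{i,k,l}(m_x)$, and write $X^y$ for $X^{y,e_i}$. We have
\[
Y_x=\ell^{-2d}\sum_{y,z\in B_x}\Big\{g_{e_i}(\eta_y)\one_{\eta_y=k+e_i}\one_{\eta_z=l}
-g_{e_i}(\eta_z)\one_{\eta_z=l+e_i}\one_{\eta_y=k}\Big\}.
\]
Moreover $|Y_x|\le C$ and $|Y_x^y-Y_x|\le C\ell^{-d}$. We multiply this identity by $fY_x$ and take the expectation $\E_\nu$.
The terms $y=z$ contribute at most $C\ell^{-d}$. For $y\ne z$, let $\chi:=\one_{\eta_y=k}\one_{\eta_z=l}$. By
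\eqref{eq:Mecke}, the term of index $(y,z)$ becomes
\[
\E_\nu\big[\chi\,(f^yY_x^y-f^zY_x^z)\big].
\]
Again by \eqref{eq:Mecke}, $\E_\nu[\chi f^y]\le g_{e_i}(k+e_i)$ and $\E_\nu[\chi f^z]\le g_{e_i}(l+e_i)$. The above term is
therefore at most
\[
C\ell^{-d}+C\,\E_\nu\big[\chi\,|f^y-f^z|\big]\le C\ell^{-d}+C\,\|h^y-h^z\|,
\]
by the Cauchy--Schwarz inequality. The vector $a=z-y$ is a sum of at most $d\ell$ unit steps. The triangle inequality,
translation invariance of the sum over $y$, and \textbf{H1} give
\[
\Big(N^{-d}\sum_y\|h^{y+a}-h^y\|^2\Big)^{1/2}\le
d\ell\,\max_\tau\Big(N^{-d}\sum_y\|h^{y+\tau}-h^y\|^2\Big)^{1/2}\le C\,\frac\ell N\,\cD_N(f)^{1/2}.
\]
Averaging over $x$, we conclude that
\begin{equation}\label{eq:Y}
\E_f\big\la Y^{i,k,l}(m_\cdot)^2\big\ra\le C\Big(\frac\ell N\,\cD_N(f)^{1/2}+\ell^{-d}\Big).
\end{equation}

\textit{Step 3: compactness.} Lemma \ref{lem:std}(i) and Lemma \ref{lem:Phi}(iv) give
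\begin{equation}\label{eq:Ups}
\E_f\la m_\cdot[\Upsilon]\ra=\E_f\la\Upsilon(\eta)\ra\le N^{-d}H(f\nu_N|\nu_N)+C .
\end{equation}
Since $\Upsilon$ is superlinear, the set $\mathcal K_A$ of probabilities with $m[\Upsilon]\le A$ is compact for pointwise
convergence, and the mean $\bar m$ is continuous on it. The function $|m[g]-\tilde g(\bar m)|$ is thus continuous on
$\mathcal K_A$, and by Step 1 it vanishes wherever all the $Y^{i,k,l}$ do. The compact subset of $\mathcal K_A$ where it is at
least $\delta/2$ is therefore covered by finitely many open sets $\{Y^{i,k,l}\ne0\}$, indexed by some set $I$. Consequently,
for every probability $m$ with finite support,
\[
|m[g]-\tilde g(\bar m)|\le\frac\delta2+\frac{2\|g\|_\infty}{A}\,m[\Upsilon]+C_{\delta,A}\sum_{I}Y^{i,k,l}(m)^2 .
\]
We apply this to $m=m_x$, with $A$ large, and use \eqref{eq:Y} and \eqref{eq:Ups}.
\end{proof}

\section{Duality Estimate}\label{sec:dual}

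\subsection{Notations}

Let $R$ be the kernel of $(1-\Delta_N)^{-1}$, so that $R-\Delta_NR=\delta_0$. We write $(R*X)_x=\sum_yR(x-y)X_y$. We have
$R=\int_0^\infty e^{-t}p_t\,\dd t$, where $p_t$ is the kernel of $e^{t\Delta_N}$. The Fourier series of $p_t$, together with
$\sin s\ge2s/\pi$ on $[0,\pi/2]$, shows that
\[
0\le p_t(x)\le p_t(0)\le N^{-d}\Big(\sum_{j\in\Z}e^{-16tj^2}\Big)^d\le N^{-d}(1+t^{-1/2})^d .
\]
The kernel $R$ is even, and $0\le R\le R(0)\le\sum R=1$. For $\ep\in(0,1)$, cutting the time integral at $\ep$ gives
\begin{equation}\label{eq:split}
R=R'+R'',\qquad R',R''\ge0,\qquad\sum R'\le\ep,\qquad R''\le C_\ep N^{-d},\qquad C_\ep:=(1+\ep^{-1/2})^d .
\end{equation}

For $\rho\ge0$, the potential of $\rho$ is $V:=R*\rho$. In the continuum, a solution of $\partial_t\rho=\Delta G$ satisfies
$\frac12\frac{\dd}{\dd t}\int\rho V=\int G\,(V-\rho)$, and this leads to a bound on $\iint\rho\,G$. This is the $H^{-1}$ form of
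the duality estimate used in \cite{DLM}. It requires data in $H^{-1}$, which a bound on the entropy does not provide when
$d\ge3$. We therefore use two functionals which are controlled by the mass:
\[
\cE_1(\rho):=\sum_z\rho_z\,\beta(V_z),\qquad\cE_2(\rho):=\sum_z\vartheta(V_z).
\]
Here $\beta(V):=V/(1+V)$. With $\Lambda:=C_\ep M/\ep\ge1/\ep$, the function $\vartheta$ is defined by $\vartheta(0)=0$ and
$\vartheta'(V)=\min(1,(V/\Lambda-1)_+)$. Both functionals are nondecreasing in $\rho$. The first will control the sites
where the potential is moderate, and the second the remaining ones.

\subsection{Duality estimate: abstract result}

\begin{lem}\label{lem:dual}
Let $\rho\ge0$ satisfy $\la\rho\ra\le M$, and let $j\ge1$. Then $0\le\cE_1(\rho)\le MN^d$ and $0\le\cE_2(\rho)\le\ep MN^d$. For
every site $x$,
\begin{equation}\label{eq:birth}
\cE_1(\rho+j\delta_x)-\cE_1(\rho)\le2j,\qquad\cE_2(\rho+j\delta_x)-\cE_2(\rho)\le j(2+j)\,\ep .
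\end{equation}
If moreover $\rho_x\ge j$, then
\begin{align}
N^2\sum_{y\sim x}\big[\cE_1(\rho-j\delta_x+j\delta_y)-\cE_1(\rho)\big]&\le j\Big[2+2j-\frac{2\rho_x}{(1+V_x)^2}\Big],
\label{eq:E1}\\
N^2\sum_{y\sim x}\big[\cE_2(\rho-j\delta_x+j\delta_y)-\cE_2(\rho)\big]&\le j\big[(2+j)\,\ep-\one_{V_x>2\Lambda}\big].
\label{eq:E2}
\end{align}
\end{lem}

\begin{proof}
\textit{Step 1: the functional $\cE_1$.} The bound $\cE_1\le MN^d$ is clear. Let $W:=R*(\rho\,\beta'(V))$. Since $\beta$ is
concave and $\beta(0)=0$,
\[
\Delta_N\beta(V)\le\beta'(V)\,\Delta_NV=\beta'(V)(V-\rho)\le\beta(V)-\rho\,\beta'(V).
\]
This means that $(1-\Delta_N)\beta(V)\ge(1-\Delta_N)W$, so that $W\le\beta(V)\le1$. As $\Delta_NW=W-\rho\beta'(V)$, we get
\begin{equation}\label{eq:super}
\Delta_N\big[\beta(V)+W\big]\le2-2\rho\,\beta'(V).
\end{equation}
Adding $j\delta_x$ to $\rho$ increases $\cE_1$ by at most $j+jW_x\le2j$, again by concavity.

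Now let $\rho':=\rho-j\delta_x+j\delta_y\ge0$. Its potential is $V+j\sigma$, with $\sigma_z:=R(z-y)-R(z-x)$. We multiply
$\beta(V_z+j\sigma_z)\le\beta(V_z)+j\beta'(V_z)\sigma_z$ by $\rho'_z$ and sum over $z$. This gives
\[
\cE_1(\rho')-\cE_1(\rho)\le j\big[\beta(V_y)-\beta(V_x)\big]+j\,[W_y-W_x]
+j^2\big[\beta'(V_y)\sigma_y-\beta'(V_x)\sigma_x\big].
\]
We have $0\le\beta'\le1$ and $\sigma_y=-\sigma_x=R(0)-R(y-x)\ge0$, and also
$N^2\sum_{y\sim x}[R(0)-R(y-x)]=1-R(0)\le1$. Summing over $y\sim x$ and using \eqref{eq:super}, we obtain \eqref{eq:E1}.
\smallskip

\textit{Step 2: the functional $\cE_2$.} By \eqref{eq:split}, $V\le R'*\rho+C_\ep M\le R'*\rho+\Lambda$. Hence
$\vartheta(V)\le(V-\Lambda)_+\le R'*\rho$, and $\cE_2\le\ep MN^d$. Next, $\la\one_{V>\Lambda}\ra\le M/\Lambda$, so that
\[
R*\vartheta'(V)\le R*\one_{V>\Lambda}\le\ep+C_\ep M/\Lambda=2\ep .
\]
The function $\vartheta'$ is Lipschitz with constant $1/\Lambda\le\ep$. By Taylor's formula, adding $j\delta_x$ increases
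$\cE_2$ by at most $2\ep j+\frac\ep2j^2\sum R^2$, which completes the proof of \eqref{eq:birth}. In the same way, the left-hand
side of \eqref{eq:E2} is at most
\[
j\,\Delta_N\big(R*\vartheta'(V)\big)_x+\frac{\ep j^2}2\,N^2\sum_{y\sim x}\sum_z\big(R(z-y)-R(z-x)\big)^2 .
\]
The first term equals $j\,[R*\vartheta'(V)-\vartheta'(V)]_x\le j\,[2\ep-\one_{V_x>2\Lambda}]$. In the second one, $N^2$ times the
double sum equals $2\sum R\,(-\Delta_NR)\le2R(0)\le2$. This proves \eqref{eq:E2}.
\end{proof}

\subsection{Duality estimate: application to the particle system}

\begin{Propo}\label{prop:dual}
The truncated process satisfies
\begin{equation}\label{eq:UI}
\sup_N\E\int_0^T\la G\ra\,\dd t<\infty,\qquad
\lim_{K\to\infty}\sup_N\E\int_0^T\la G\,\one_{\rho>K}\ra\,\dd t=0 .
\end{equation}
\end{Propo}

\begin{proof}
Let $\cG_N:=\E\int_0^T\la G\ra$, which is finite because the state space is finite. We apply Dynkin's formula to
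$N^{-d}\cE_1(\rho(t))$ and to $N^{-d}\cE_2(\rho(t))$. The jumps of a group $\gamma$ from $x$ are estimated by \eqref{eq:E1}
and \eqref{eq:E2} with $j=|\gamma|$, and summing against $\kappa_\gamma g_\gamma(\eta_x)$ produces the factor $G_x$. The
reactions with $|\alpha'|\le|\alpha|$ do not increase the functionals. The other reactions have total rate at most
$CN^d(1+M)$, and we use \eqref{eq:birth} for them. We obtain
\[
\E\int_0^T\Big\la\frac{G\,\rho}{(1+V)^2}\Big\ra\le C(1+\cG_N),\qquad
\E\int_0^T\la G\,\one_{V>2\Lambda}\ra\le C\ep\,(1+\cG_N),
\]
with $C$ independent of $N$ and $\ep$. Distinguishing between $V>2\Lambda$ and $V\le2\Lambda$, we deduce that
\begin{equation}\label{eq:tail}
\E\int_0^T\la G\,\one_{\rho>K}\ra\le C\Big(\ep+\frac{(1+2\Lambda)^2}K\Big)(1+\cG_N).
\end{equation}
Recall that $\Lambda$ depends on $\ep$ but not on $N$. Choose $\ep$, and then $K$, so that the factor in front of $1+\cG_N$ is at
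most $1/2$. Then $\cG_N\le T\max_{|k|\le K}G(k)+\frac12(1+\cG_N)$, so $\cG_N$ is bounded. Returning to \eqref{eq:tail} and letting
$K\to\infty$, then $\ep\to0$, we get the second claim.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

Let $\bar\Gamma$ be the union of $\Gamma$ and of all the $\alpha,\alpha'$ which occur in $\cA$. For $\gamma\in\bar\Gamma$ we have
$g_\gamma\le C(1+G)$. Since $\la\one_{\rho>K}\ra\le M/K$, Proposition \ref{prop:dual} and Lemma \ref{lem:trunc} give
\begin{equation}\label{eq:omega}
\omega(K):=\max_{\gamma\in\bar\Gamma}\sup_N\E\int_0^T\la g_\gamma(\eta)\one_{\rho>K}\ra
\underset{K\to\infty}{\longrightarrow}0,\qquad
\E\Big[\one_{\cB_N}\int_0^T\la1+G\ra\Big]\underset{N\to\infty}{\longrightarrow}0 .
\end{equation}
Proposition \ref{prop:ent} with $\zeta=0$ then yields
\begin{equation}\label{eq:bounds}
\sup_{t\le T}N^{-d}H_N(t)+\int_0^T\cD_N(f_t)\,\dd t\le C .
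\end{equation}

\textit{Step 1: compactness.} For $\theta\in C^{1,2}(Q_T;\R^n)$, Dynkin's formula and a summation by parts give
\begin{equation}\label{eq:mart}
\begin{split}
\pi^N_t(\theta(t))=\pi_0^N(\theta(0))+\mathcal N_t+\int_0^t\Big\la\eta\cdot\partial_t\theta
&+\sum_\Gamma\kappa_\gamma g_\gamma(\eta)\,\gamma\cdot\Delta_N\theta\\
&+\sum_\cA\kaa\,\chi_{\alpha\alpha'}\,g_\alpha(\eta)\,(\alpha'-\alpha)\cdot\theta\Big\ra .
\end{split}
\end{equation}
Here $\mathcal N$ is a martingale, and $\chi_{\alpha\alpha'}\in\{0,1\}$ indicates that the reaction is allowed, so that it
equals $1$ outside $\cB_N$. A jump changes $\pi^N(\theta)$ by $O(N^{-d-1})$, and a reaction changes it by $O(N^{-d})$. Hence
$\E\sup_t\mathcal N_t^2\le CN^{-d}\,\E\int_0^T\la1+G\ra\to0$. If $\theta$ does not depend on time, then for every $K$
\[
\sup_{|t-s|\le\delta}|\pi_t^N(\theta)-\pi_s^N(\theta)|\le2\sup_t|\mathcal N_t|
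+C\delta\Big(1+\max_{|k|\le K}G(k)\Big)+C\int_0^T\la G\,\one_{\rho>K}\ra .
\]
By \eqref{eq:UI}, the expectation of the left-hand side tends to $0$ when $N\to\infty$ and then $\delta\to0$. The measures
$\pi^N_t$ lie in the compact metrizable set $\cM_M\subset\cM$ of measures with total mass at most $M$. So the laws of $\pi^N$
are relatively compact, and their limit points are concentrated on continuous paths \cite[Chapter 4]{KL}.

We fix a convergent subsequence. By Skorokhod's representation theorem we may assume that $\pi^N_t\to\pi_t$ uniformly in $t$,
almost surely. Since $\pi^N$ determines $\eta$, all the previous estimates remain valid on the new probability space.
\medskip

\textit{Step 2: the entropy of the limit.} Let $(\lambda^j)_{j\ge1}$ be dense in $C(\T^d;\R^n)$, with $\lambda^1=0$. The random
variable $\exp(N^d[\pi^N(\lambda^j)-\la P(\lambda^j)\ra])$ has expectation $1$ under $\nu_N$. Lemma \ref{lem:std}(i) therefore gives
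\[
\E\max_{j\le J}\big[\pi_t^N(\lambda^j)-\la P(\lambda^j)\ra\big]\le N^{-d}\big(H_N(t)+\log J\big).
\]
We let $N\to\infty$, then $J\to\infty$, and use Lemma \ref{lem:std}(ii) and \eqref{eq:bounds}. For each $t$, we find that
$\pi_t=u(t,\xi)\,\dd\xi$ almost surely, and that
\begin{equation}\label{eq:lscS}
\E\int_{\T^d}S(u(t))\le\liminf_NN^{-d}H_N(t).
\end{equation}
By Fubini's theorem, almost surely $\pi_t$ is absolutely continuous for almost every $t$. Let $u^\ep(t,\xi)$ be
$\ep^{-d}\pi_t(\xi+[0,\ep)^d)$. By Lebesgue's differentiation theorem $u^\ep\to u$ almost everywhere, and this provides a
jointly measurable version of $u$.
\medskip

\textit{Step 3: the limit of the rates.} Let $\gamma\in\bar\Gamma$ and $t\le T$. Let $\theta^N$ be random functions on $Q_T$,
bounded by a deterministic constant, which almost surely converge uniformly to a continuous function $\theta$. We claim that
$\E\int_{Q_T}F_\gamma(u)<\infty$, and that
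\begin{equation}\label{eq:rates}
\int_0^t\la g_\gamma(\eta)\,\theta^N\ra\longrightarrow\int_{Q_t}F_\gamma(u)\,\theta\qquad\text{in }L^1(\PP).
\end{equation}

Consider first $g^K(k):=g_\gamma(k)\one_{|k|\le K}$ and $F^K(u):=q_{\Phi(u)}[g^K]$. The function $F^K$ is bounded and
continuous, and it increases to $F_\gamma$ as $K\to\infty$. Let $\ell:=\lfloor\ep N\rfloor$. In
$\int_0^t\la g^K(\eta)\theta^N\ra$ we make three successive replacements.
\begin{itemize}
\item We replace $\theta^N$ by $\theta$. The error tends to $0$ in $L^1(\PP)$.
\item We replace $g^K(\eta_x)$ by $m_x[g^K]$. After a change in the order of summation, the error is bounded by a constant times
the modulus of continuity of $\theta$ at scale $d\ep$.
\item We replace $m_x[g^K]$ by $F^K(\bar\eta_x)$. By Proposition \ref{prop:LE} and \eqref{eq:bounds}, the error has $L^1(\PP)$
norm at most $C\delta+C_\delta(\ep+\ell^{-d})$, for every $\delta>0$.
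\end{itemize}
When $\pi_s$ is absolutely continuous, it does not charge the boundaries of cubes, so
$\bar\eta_{\lfloor N\xi\rfloor}(s)\to u^\ep(s,\xi)$ for all $\xi$. By dominated convergence, the resulting expression tends to
$\int_{Q_t}F^K(u^\ep)\theta$ in $L^1(\PP)$. Letting $\ep\to0$ and then $\delta\to0$, we obtain \eqref{eq:rates} with $g^K$ and
$F^K$ in place of $g_\gamma$ and $F_\gamma$.

Taking $\theta^N=1$, we deduce that $\E\int_{Q_T}(F^{K'}-F^K)(u)\le\omega(K)$ for all $K'>K$. By monotone convergence
$\E\int_{Q_T}(F_\gamma-F^K)(u)\le\omega(K)$. The truncation thus costs at most $C\omega(K)$ on each side of \eqref{eq:rates}, and
the claim follows from \eqref{eq:omega}.

We can now pass to the limit in \eqref{eq:mart}, using $\PP(\cB_N)\to0$ and the uniform convergence of $\Delta_N\theta$ to
$\Delta\theta$. This gives \eqref{eq:weak} almost surely, for fixed $t$ and $\theta$. By continuity in $t$ and separability,
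\eqref{eq:weak} holds almost surely for all $t$ and $\theta$.
\medskip

\textit{Step 4: the dissipation of the limit.} Let us show that
\begin{equation}\label{eq:lscD}
\E\int_0^t\cD(u)\le\liminf_N\int_0^t\cD_N(f_s)\,\dd s .
\end{equation}
For a family $b=(b_\gamma)_{\gamma\in\Gamma}$ of smooth vector fields, put $B_\gamma:=-2\operatorname{div}b_\gamma-|b_\gamma|^2$ and
$\mathcal J(u,b):=\sum_\Gamma\kappa_\gamma\int F_\gamma(u)B_\gamma$. By Lemma \ref{lem:std}(iii),
$\cD(u)=\sup_j\mathcal J(u,b^j)$ for a sequence $(b^j)$ which is dense for the $C^1$ norm. We take $b^1=0$.

For real numbers $h,h',c$ we have
\[
4N^2(h'-h)^2\ge2Nc\,(h'^2-h^2)-\frac{c^2}4(h+h')^2\ge2Nc\,(h'^2-h^2)-\frac{c^2}2(h^2+h'^2).
\]
We use this with the values of $h^{x,\gamma}$ and $h^{x+\tau,\gamma}$, and with $c=b^j_\gamma(x/N)\cdot\tau$. After a summation by
parts, we get for every configuration
\begin{equation}\label{eq:pointwise}
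4N^2\sum_{x,\tau}\big(h^{x+\tau,\gamma}-h^{x,\gamma}\big)^2\ge\sum_xf^{x,\gamma}\,B_\gamma^{j,N}(x/N),
\end{equation}
where the deterministic functions $B^{j,N}_\gamma$ converge uniformly to $B_\gamma^j$.

Let $\chi_1,\dots,\chi_J$ be nonnegative continuous functions on $\cM_M$, with sum $1$. Both sides of \eqref{eq:pointwise} vanish
when $\pi^N(\eta)\notin\cM_M$. We multiply \eqref{eq:pointwise} by $\kappa_\gamma N^{-d}\chi_j(\pi^N(\eta))$, sum over $j$ and
$\gamma$, and take the expectation $\E_\nu$. By \eqref{eq:Mecke},
\[
\E_\nu\big[f^{x,\gamma}\chi_j(\pi^N(\eta))\big]=\E_f\big[g_\gamma(\eta_x)\,\chi_j(\pi^N(\eta-\gamma\delta_x))\big].
\]
By uniform continuity, $\chi_j(\pi^N(\eta-\gamma\delta_x))-\chi_j(\pi^N(\eta))$ tends to $0$, uniformly in $x$ and $\eta$. We
integrate in time and use \eqref{eq:UI}, and then \eqref{eq:rates} with $\theta^N=\chi_j(\pi^N_s)B_\gamma^{j,N}$. This yields
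\[
\liminf_N\int_0^t\cD_N(f_s)\,\dd s\ge\E\int_0^t\sum_{j\le J}\chi_j(\pi_s)\,\mathcal J(u(s),b^j)\,\dd s .
\]
Every Borel map from $\cM_M$ to the simplex is a limit of continuous ones, almost everywhere for the finite measure
$\int_0^t\PP(\pi_s\in\cdot)\,\dd s$. Since the $\mathcal J(u,b^j)$ are integrable, the inequality extends to Borel functions
$\chi_j$. We take for $\chi_j$ the indicator that $j$ is the first index which maximizes $\mathcal J(u,b^j)$ among $1,\dots,J$.
Letting $J\to\infty$, we get \eqref{eq:lscD} by monotone convergence.

We finally pass to the limit in \eqref{eq:entmicro}, by means of \eqref{eq:omega}, \eqref{eq:lscS}, \eqref{eq:rates} and
\eqref{eq:lscD}. For all continuous functions $\zaa$ on $Q_T$, we obtain
\begin{equation}\label{eq:entzeta}
\E\Big[\int_{\T^d}S(u(t))+\int_0^t\cD(u)\Big]\le\cH_0
+\E\int_{Q_t}\sum_\cA\kaa\big[(\zaa-1)F_\alpha(u)+e^{-\zaa}F_{\alpha'}(u)\big].
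\end{equation}
The choice $\zeta=0$ gives \eqref{eq:entmain}, and hence the regularity required in Definition \ref{def:weak}. This proves (i).
\medskip

\textit{Step 5: identification with the classical solution.} We now assume the hypotheses of (ii). Put
$\lambda:=\nabla S(v)$ and $\bar F_\gamma:=F_\gamma(v)=e^{\gamma\cdot\lambda}$. These functions belong to $C^{1,2}(Q_T)$. We have
\[
S(u|v)=S(u)-\lambda\cdot u+P(\lambda),\qquad\partial_tP(\lambda)=v\cdot\partial_t\lambda,\qquad
\cH_0\le\int\big[\lambda(0)\cdot u^{in}-P(\lambda(0))\big].
\]
Let $\cH(t):=\E\int S(u(t)|v(t))$, which is bounded by (i). We combine \eqref{eq:weak} for $\theta=\lambda$ with \eqref{eq:entzeta}
for $\zaa=(\alpha'-\alpha)\cdot\lambda$. This gives
\begin{equation}\label{eq:rel1}
\begin{split}
\cH(t)\le-\E\int_0^t\cD(u)+\E\int_{Q_t}\Big\{&-\sum_\Gamma\kappa_\gamma F_\gamma(u)\,\Delta\log\bar F_\gamma
-(u-v)\cdot\partial_t\lambda\\
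&+\sum_\cA\kaa\Big[\frac{\bar F_\alpha}{\bar F_{\alpha'}}F_{\alpha'}(u)-F_\alpha(u)\Big]\Big\}.
\end{split}
\end{equation}
For $\gamma\in\Gamma$ let $z_\gamma:=(F_\gamma(u)/\bar F_\gamma)^{1/2}$, which belongs to $H^1$ for almost every time. Expanding the
square and integrating by parts, we find
\[
\int_{\T^d}\Big[4\big|\nabla\sqrt{F_\gamma(u)}\big|^2+F_\gamma(u)\,\Delta\log\bar F_\gamma\Big]
=\int_{\T^d}\Big[4\bar F_\gamma|\nabla z_\gamma|^2-\frac{\Delta\bar F_\gamma}{\bar F_\gamma}F_\gamma(u)\Big].
\]
On the other hand, $\partial_t\lambda=D^2S(v)\,\partial_tv$. By \eqref{eq:PDE} and Lemma \ref{lem:Phi}(ii),
\[
\partial_t\lambda=\sum_\Gamma\kappa_\gamma\frac{\Delta\bar F_\gamma}{\bar F_\gamma}\nabla F_\gamma(v)
+\sum_\cA\kaa\Big[\frac{\bar F_\alpha}{\bar F_{\alpha'}}\nabla F_{\alpha'}(v)-\nabla F_\alpha(v)\Big].
\]
Since $\int\Delta\bar F_\gamma=0$, inequality \eqref{eq:rel1} becomes
\begin{equation}\label{eq:rel2}
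\begin{split}
\cH(t)\le\E\int_{Q_t}\Big\{&\sum_\Gamma\kappa_\gamma\Big[-4\bar F_\gamma|\nabla z_\gamma|^2
+\frac{\Delta\bar F_\gamma}{\bar F_\gamma}F_\gamma(u|v)\Big]\\
&+\sum_\cA\kaa\Big[\frac{\bar F_\alpha}{\bar F_{\alpha'}}F_{\alpha'}(u|v)-F_\alpha(u|v)\Big]\Big\}.
\end{split}
\end{equation}

It remains to estimate the terms $F_\gamma(u|v)$, $\gamma\in\bar\Gamma$. Let $A\ge2M+2\max|v|$. On the set $\{|u|\le A\}$ we have
$|F_\gamma(u|v)|\le C_AS(u|v)$, by Lemma \ref{lem:Phi}(iii), because $F_\gamma$ is continuous on $\R_+^n$ and smooth near the range
of $v$. On the set $\{|u|>A\}$ the same Lemma gives $1+|u|\le C\,S(u|v)$. Together with \eqref{eq:dom}, this shows that
\[
\sum_{\bar\Gamma}|F_\gamma(u|v)|\le C_A\,S(u|v)+C\sum_\Gamma z_\gamma^2\,\one_{|u|>A},
\]
where the last constant $C$ does not depend on $A$. There is a deterministic constant $\Lambda_A$ such that $z_\gamma\le\Lambda_A$
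wherever $|u|\le A$. The function $(z_\gamma-\Lambda_A)_+$ thus vanishes outside $\{|u|>A\}$, a set of measure at most
$M/A\le1/2$. By Lemma \ref{lem:std}(iv),
\[
\int z_\gamma^2\,\one_{|u|>A}\le2\Lambda_A^2\int\one_{|u|>A}+2\int(z_\gamma-\Lambda_A)_+^2
\le C_A\int S(u|v)+C\Big(\frac MA\Big)^a\int|\nabla z_\gamma|^2 .
\]
The functions $\bar F_\gamma$ are bounded below by a positive constant. So, for $A$ large, the last term is absorbed by the
negative term of \eqref{eq:rel2}, and we are left with $\cH(t)\le C\int_0^t\cH$. By Gr\"onwall's lemma, $\cH=0$.

Hence, for each $t$, $\pi_t=v(t)\,\dd\xi$ almost surely, and by continuity this holds almost surely for all $t$. The limit point is
therefore unique, deterministic and continuous in time. The whole sequence converges to it in probability, uniformly on $[0,T]$,
and (ii) is proved. \qed

\begin{thebibliography}{99}
\small

\bibitem{Amann} H.~Amann. Dynamic theory of quasilinear parabolic equations II. Reaction-diffusion systems.
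\emph{Differential Integral Equations} 3 (1990), 13--75.

\bibitem{BBM} V.~Bansaye, A.~Bertolino, A.~Moussa. Stability of non-conservative cross diffusion model and approximation by
stochastic particle systems. arXiv:2510.07138.

\bibitem{BMM} V.~Bansaye, A.~Moussa, F.~Mu\~noz-Hern\'andez. Stability of a cross-diffusion system and approximation by repulsive
random walks: a duality approach. arXiv:2109.07146.

\bibitem{CY} C.-C.~Chang, H.-T.~Yau. Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium.
\emph{Comm. Math. Phys.} 145 (1992), 209--234.

\bibitem{CDHJ} L.~Chen, E.~S.~Daus, A.~Holzinger, A.~J\"ungel. Rigorous derivation of population cross-diffusion systems from
moderately interacting particle systems. \emph{J. Nonlinear Sci.} 31 (2021).

\bibitem{CJ06} L.~Chen, A.~J\"ungel. Analysis of a parabolic cross-diffusion population model without self-diffusion.
\emph{J. Differential Equations} 224 (2006), 39--59.

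\bibitem{CDJ} X.~Chen, E.~S.~Daus, A.~J\"ungel. Global existence analysis of cross-diffusion population systems for multiple
species. \emph{Arch. Ration. Mech. Anal.} 227 (2018), 715--747.

\bibitem{CJ19} X.~Chen, A.~J\"ungel. Weak-strong uniqueness of renormalized solutions to reaction-cross-diffusion systems.
\emph{Math. Models Methods Appl. Sci.} 29 (2019), 237--270.

\bibitem{DDD} E.~S.~Daus, L.~Desvillettes, H.~Dietert. About the entropic structure of detailed balanced multi-species
cross-diffusion equations. \emph{J. Differential Equations} 266 (2019), 3861--3882.

\bibitem{DLM} L.~Desvillettes, T.~Lepoutre, A.~Moussa. Entropy, duality, and cross diffusion.
\emph{SIAM J. Math. Anal.} 46 (2014), 820--853.

\bibitem{DSZ} N.~Dirr, M.~G.~Stamatakis, J.~Zimmer. Hydrodynamic limit of condensing two-species zero range processes with
sub-critical initial profiles. \emph{J. Stat. Phys.} 168 (2017), 794--825.

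\bibitem{EMZ} M.~R.~Evans, S.~N.~Majumdar, R.~K.~P.~Zia. Factorized steady states in mass transport models.
\emph{J. Phys. A} 37 (2004), L275--L280.

\bibitem{FIS} S.~Feng, I.~Iscoe, T.~Sepp\"al\"ainen. A microscopic mechanism for the porous medium equation.
\emph{Stochastic Process. Appl.} 66 (1997), 147--182.

\bibitem{Fischer} J.~Fischer. Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations.
\emph{Nonlinear Anal.} 159 (2017), 181--207.

\bibitem{FM} J.~Fontbona, S.~M\'el\'eard. Non local Lotka--Volterra system with cross-diffusion in an heterogeneous medium.
\emph{J. Math. Biol.} 70 (2015), 829--854.

\bibitem{GH} B.~Gess, D.~Heydecker. A rescaled zero-range process for the porous medium equation: hydrodynamic limit, large
deviations and gradient flow. arXiv:2303.11289.

\bibitem{GS} S.~Gro{\ss}kinsky, H.~Spohn. Stationary measures and hydrodynamics of zero range processes with several species of
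particles. \emph{Bull. Braz. Math. Soc.} 34 (2003), 489--507.

\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou, S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor
interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{Huber} F.~Huber. Gaussian fluctuations of the moderately interacting Shigesada--Kawasaki--Teramoto particle system around
the mollified mean-field limit. arXiv:2611.08601.

\bibitem{KL} C.~Kipnis, C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{LYZ} Y.~Li, Y.~Yin, Z.~Zhang. Quantitative estimates of propagation of chaos for multi-species cross-diffusion equations.
arXiv:2607.10088.

\bibitem{Mecke} J.~Mecke. Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen Gruppen.
\emph{Z. Wahrsch. Verw. Gebiete} 9 (1967), 36--58.

\bibitem{Pierre} M.~Pierre. Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure.
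\emph{Nonlinear Anal.} 6 (1982), 175--187.

\bibitem{PS} M.~Pierre, D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass.
\emph{SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{QY} J.~Quastel, H.-T.~Yau. Lattice gases, large deviations, and the incompressible Navier--Stokes equations.
\emph{Ann. of Math.} 148 (1998), 51--108.

\bibitem{Rock} R.~T.~Rockafellar. Integrals which are convex functionals, II. \emph{Pacific J. Math.} 39 (1971), 439--469.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki, E.~Teramoto. Spatial segregation of interacting species.
\emph{J. Theoret. Biol.} 79 (1979), 83--99.

\bibitem{Var} S.~R.~S.~Varadhan. Scaling limits for interacting diffusions. \emph{Comm. Math. Phys.} 135 (1991), 313--353.

\bibitem{Yau} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models.
\emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

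\end{document}
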